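# Universality of the Large-Genus Divergence in dS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the singlet constraint of higher spin dS/CFT is imposed by level $k$ Chern-Simons theory, the wave function on $S^1\times\Sigma_g$ grows like $k^{(g-1)N^2}$. We show that this growth is forced by the constraint itself. Consider any topological sector described by a modular tensor category, unitary or not. If it counts $U(N)$ singlets correctly through $k\ge N\ge7$ particle-antiparticle pairs, its partition function on $S^1\times\Sigma_g$ is at least $N^{-g}$ times that of $SU(N)_k$ Chern-Simons theory. The bound holds at finite $N$, $k$ and $g$, and is attained when $N$ and $k$ are coprime. We also prove a power-law bound for every compact gauge group, with the optimal exponent for the even-spin model. For unitary sectors the growth extends to hyperbolic boundaries.

## 1 Introduction

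The dS/CFT correspondence identifies the late-time wave function of de Sitter space with the partition function of a Euclidean field theory [2]. In the example of Anninos, Hartman and Strominger, the bulk is Vasiliev gravity and the boundary theory is the singlet sector of $N\sim1/G_N$ anticommuting scalars [3]. On a general three-manifold this definition is incomplete until one says how the singlet constraint is imposed.

The standard choice is a Chern-Simons (CS) field at large level $k$, which carries many light states on a surface of high genus [4]. Banerjee, Belin, Hellerman, Lepage-Jutier, Maloney, Radičević and Shenker [1] concluded that the wave function grows as

$$Z_{S^1\times\Sigma_g}\sim k^{(g-1)N^2}. \tag{1}$$

They examined several ways of removing this growth and found none satisfactory, but they had no general obstruction. Modular invariance forbids an exact singlet projection in a unitary theory [4]. That argument gives no growth rate, and dS/CFT is not unitary. Later work has mostly concerned the Hilbert space, the sphere partition function and the dependence on sources [5]. To our knowledge, it has remained open whether some other topological sector could impose the constraint at a smaller cost.

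In this paper we replace (1) by a sharp inequality valid for all such sectors. Section 2 defines the class of theories. In Section 3 we prove the main result.

*Let $k\ge N\ge7$. If a modular tensor category $\mathcal C$ reproduces the number of $U(N)$ singlets made of $j$ particles and $j$ antiparticles for all $j\le k$, then for every $g\ge2$*

$$Z^{\mathcal C}_{S^1\times\Sigma_g}\ \ge\ N^{-g}\,Z^{SU(N)_k}_{S^1\times\Sigma_g}. \tag{2}$$

*Equality is attained whenever $\gcd(N,k)=1$.*

No Lagrangian, gauge field or reflection positivity is assumed, and $k$ only measures how accurately the constraint holds. Section 4 treats other gauge groups by a different method. Section 5 turns to hyperbolic boundaries, and Section 6 discusses what the bounds leave open.

Several ingredients have a long history. An object whose square has two simple summands gives rise to a Hecke algebra, and the resulting type A fusion rules were studied by Wenzl, Kazhdan and Wenzl, and Kerler [6]; see also [7]. We claim no novelty for that structure. We derive the version we need directly, because dimensions can cancel in a nonunitary theory and the usual positivity arguments then fail. The derivation uses Jucys-Murphy operators as in [8], and a generating function of the kind used for bubble slides in [9]. Section 4 adapts the polynomial method of design theory [10]. The new results are the bounds on the partition function.

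## 2 Topological sectors and future topology

### 2.1 The class of theories

By a topological sector we mean a bosonic three-dimensional topological field theory whose lines form a modular tensor category $\mathcal C$ over $\mathbb C$. The matter field is the endpoint of a line $V$. We abbreviate

$$Z_g=Z^{\mathcal C}_{S^1\times\Sigma_g}=\dim\mathcal H_{\mathcal C}(\Sigma_g).$$

This is the quantity estimated in (1), and our bounds are statements about it. When the scalar source gives the matter a large mass, the wave function reduces to $e^{-\beta E}Z_g$, with $E$ a local vacuum energy. The first factor depends on the length $\beta$ of the circle, so it cannot cancel $Z_g$ identically. For conformal matter coupled to CS theory, Refs. [1, 4] argue that the count survives at temperatures of order one. We do not revisit that step.

Place $j$ particles and $j$ antiparticles in distinct prescribed orbitals on $S^2$. The number of states is $\dim\mathrm{End}(V^{\otimes j})$, whatever the statistics of the field. The singlet constraint requires this number to be

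$$M_N(j)=\int_{U(N)}|\mathrm{tr}\,U|^{2j}\,dU=\sum_{\lambda\vdash j,\ \le N\text{ rows}}(f^\lambda)^2,$$

where $f^\lambda$ counts standard tableaux of shape $\lambda$. In particular $M_N(j)=j!$ for $j\le N$, and $M_N(N+1)=(N+1)!-1$. The precise hypothesis of (2) is

$$\dim\mathrm{End}(V^{\otimes j})=M_N(j),\qquad 1\le j\le k. \tag{3}$$

We use the following standard facts, none of which requires unitarity [11]. There are finitely many simple lines $b$. Their dimensions $d_b$ are real and nonzero, and their twists $\theta_b$ are roots of unity. Put $\Delta=\sum_bd_b^2$ and $p_b=d_b^2/\Delta>0$. The functions $\varphi_b(Y)=S_{Yb}/S_{1b}$ are characters of the fusion ring, with $\varphi_b(Y^*)=\overline{\varphi_b(Y)}$. The Verlinde formula gives

$$\dim\mathrm{Hom}(1,Y)=\sum_bp_b\,\varphi_b(Y),\qquad Z_g=\sum_bp_b^{\,1-g}. \tag{4}$$

### 2.2 The Chern-Simons value

Let $\ell=N+k$ and let $\mu_\ell$ be the set of $\ell$-th roots of unity. For $X\subset\mu_\ell$, let $v(X)$ be the product of $|x-x'|$ over unordered pairs in $X$. The Verlinde formula for $SU(N)_k$ can be written [12]

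$$N^{-g}Z_g^{SU(N)_k}=B_g(N,k):=\frac1\ell\sum_{X\subset\mu_\ell,\ |X|=N}\left(\frac{\ell^{N-1}}{v(X)^2}\right)^{g-1}. \tag{5}$$

Since $\ell^N/v(X)^2=\prod_{x\in X,\,y\notin X}|x-y|$, the function $B_g$ is symmetric in $N$ and $k$. It is nondecreasing in $k$, because $Z_g^{SU(N)_k}$ counts sections of the $k$-th power of an effective line bundle on an irreducible variety [13]. It is therefore nondecreasing in both arguments.

Keeping only the $\ell$ sets of consecutive roots gives $B_g\ge\Delta_{N,k}^{\,g-1}$, where

$$\Delta_{N,k}=\frac{\ell^{N-1}}{\prod_{j=1}^{N-1}\left(2\sin\frac{\pi j}{\ell}\right)^{2(N-j)}}\ \ge\ \frac{(N+k)^{N^2-1}}{(2\pi)^{N(N-1)}\prod_{j=1}^{N-1}j!^{\,2}}. \tag{6}$$

Thus (2) contains the scaling (1). It also applies in the 't Hooft limit, where Stirling's formula gives

$$\log Z_g\ \ge\ (g-1)\left\{N^2\left[\log\frac{N+k}{2\pi N}+\frac32\right]-O(\log\ell)\right\}.$$

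The square bracket exceeds $0.35$ for all $k\ge N$.

## 3 Can another topological sector do better?

We now prove (2). The plan is to construct many simple lines from $V$, compute their dimensions, and insert them in (4).

### 3.1 Braiding two particles

By (3), $V$ is simple and $V\otimes V$ is a sum of two inequivalent simple lines. The braiding $c$ on $V\otimes V$ is not a scalar. If it were, rotating the diagram would show that the invertible crossing of $V$ with $V^*$ factors through the unit line. Then $V\otimes V^*\cong1$, contrary to $\dim\mathrm{End}(V^{\otimes2})=2$.

Write the two eigenvalues of $c$ as $uq$ and $-u/q$. Their squares are ratios of twists, so $u$ and $q$ are roots of unity. Set

$$T=c/u,\qquad z=q-q^{-1},\qquad a=\theta_V/u.$$

Let $\mathrm{ptr}$ denote the partial trace that closes the last $V$ strand. Then

$$T-T^{-1}=z,\qquad \mathrm{ptr}\,T^{\pm1}=a^{\pm1},\qquad z\,d_V=a-a^{-1}. \tag{7}$$

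### 3.2 Finite gauge groups

Suppose that $z=0$, so that $T^2=1$. Take the product of $\mathcal C$ with a cyclic group of invertible lines whose generator $e$ has self-braiding $u^{-1}$. The line $V\boxtimes e$ still satisfies (3), and it generates a symmetric fusion category. By Deligne's theorem, such a category has the fusion rules of the representations of a finite group [14].

We thus obtain a finite group with a character $\chi$ of some degree $\nu$, such that $y=|\chi|^2$ has averages $\langle y^j\rangle=j!$ for $j\le7$. These are the moments of the weight $e^{-y}$ on the half-line.

The Laguerre polynomial $P=y^4-16y^3+72y^2-96y+24$ is orthogonal to all cubics for this weight. Since $P(9)<0$, it has a zero $\xi>9$. For the cubic $Q=P/(y-\xi)$ we have

$$\langle(y-\xi)Q^2\rangle=0,\qquad\langle Q^2\rangle>0.$$

Hence $y\ge\xi$ at some group element, and so $\nu\ge4$.

It follows that $\langle|\chi|^8\rangle=24=M_\nu(4)$. However, no finite subgroup of $U(\nu)$ with $\nu\ge3$ has the same eighth moment as $U(\nu)$. This is Corollary 2 of [15], which builds on work of Guralnick and Tiep and uses the classification of finite simple groups.

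We conclude that $z\ne0$. For the rest of this section, $\ell$ denotes the order of $q^2$.

### 3.3 Adding one particle

Fix a simple line $b$, and let $L$ be the monodromy, or double braiding, on $b\otimes V$. Monodromies are ratios of commuting twists, so they are diagonalizable. Let $P_x$ be the spectral projectors of $L$, and let $b_x$ be the image of $P_x$. We claim that *every nonzero $b_x$ is simple*.

On $b\otimes V\otimes V$, let $T$ act on the last two factors and define

$$L_1=L\otimes1,\qquad L_2=TL_1T.$$

The operator $u^2L_2$ is the monodromy of the last $V$ around $b\otimes V$. It therefore commutes with $f\otimes1$ for every $f\in\mathrm{End}(b\otimes V)$. Let $\Pi_{xy}$ project onto $(L_1,L_2)=(x,y)$.

From (7),

$$L_2T-TL_1=zL_2=TL_2-L_1T.$$

Take matrix elements of these equations between the joint eigenspaces. Because $z\neq0$, we find $\Pi_{xx}=0$. We also find that $T$ connects $(x,y)$ only to $(x,y)$ and $(y,x)$, with

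$$\Pi_{xy}T\,\Pi_{xy}=\frac{zy}{y-x}\,\Pi_{xy},\qquad \Pi_{xy}T^{-1}\Pi_{xy}=\frac{zx}{y-x}\,\Pi_{xy}. \tag{8}$$

The relation $TT^{-1}=1$ then gives

$$\Pi_{xy}T\,\Pi_{yx}T^{-1}\Pi_{xy}=h(x,y)\,\Pi_{xy}, \tag{9}$$

where

$$h(x,y)=1-\frac{z^2xy}{(y-x)^2}=\frac{(y-q^2x)(y-q^{-2}x)}{(y-x)^2}.$$

We need one diagrammatic identity. For any $f\in\mathrm{End}(b\otimes V)$,

$$\mathrm{ptr}\left[T(f\otimes1)T^{-1}\right]=(\mathrm{ptr}f)\,1_{b\otimes V}. \tag{10}$$

Indeed, the open $V$ strand passes on the same side of the closed strand at both crossings, and can be pulled free. Here $\mathrm{ptr}f$ is a number, since $b$ is simple.

Let $f$ project onto a simple summand $b'$ of $b_x$. Multiply (10) by $P_x$ on both sides and use (8). The result is

$$\frac{d_{b'}}{d_b}\,P_x=f\cdot\mathrm{ptr}\sum_y\frac{z^2xy}{(y-x)^2}\,\Pi_{xy}. \tag{11}$$

The left side has image $b_x$, because $d_{b'}\ne0$. The right side has image inside $b'$. Hence $b_x=b'$, as claimed.

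### 3.4 A generating function for the dimensions

Put $r_b(x)=\mathrm{ptr}P_x=d_{b_x}/d_b$ and define

$$R_b(w)=a+z\sum_x\frac{x\,r_b(x)}{w-x}.$$

By the previous subsection, $R_b$ has exactly one pole for each simple summand of $b\otimes V$. All its poles are simple.

Fix a pole $x$ and write $r'(y)=r_{b_x}(u^2y)$, so that $\mathrm{ptr}\,\Pi_{xy}=r'(y)P_x$. We have three relations:

$$\sum_y\frac{zy\,r'(y)}{y-x}=a,\qquad \sum_y\frac{z^2xy\,r'(y)}{(y-x)^2}=r_b(x),\qquad h(x,y)\,r'(y)=r_b(y)\quad(y\ne x).$$

The first is $\mathrm{ptr}\,T=a$ combined with (8). The second is (11). The third is (10) with $f=P_y$, combined with (9).

The first two relations say that $R_{b_x}(u^2w)$ vanishes at $w=x$, with derivative $-r_b(x)/(zx)$. Together with the third, they show that $h(x,w)R_{b_x}(u^2w)$ has the same poles and residues as $R_b(w)$. Both functions tend to $a$ at infinity. Therefore

$$R_{b_x}(u^2w)=R_b(w)\,\frac{(w-x)^2}{(w-q^2x)(w-q^{-2}x)},\qquad R_1(w)=a\,\frac{w-a^{-2}}{w-1}, \tag{12}$$

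where the initial value follows from (7). After $j$ steps we will always write the function as $R_b(u^{2j}w)$, which removes $u$ from the recursion.

The parameter $a$ is quantized. Suppose that $a^{-2}\notin\mu_\ell$. We can then choose the poles $1,q^2,\dots,q^{2j-2}$ in succession, arriving at

$$a\,\frac{(w-a^{-2})(w-q^{2j-2})}{(w-q^{2j})(w-q^{-2})}.$$

At $j=\ell-1$ this has a double pole, which is impossible. Also $a^2\ne1$, since $d_V\ne0$. Hence

$$a^2=q^{2n},\qquad 0<n<\ell.$$

Put $\kappa=\ell-n$. The substitution $q\to-1/q$ preserves (7) and exchanges $n$ with $\kappa$, so we may assume $n\le\kappa$.

For an $n$-element subset $X\subset\mu_\ell$, define

$$R_X(w)=a\prod_{x\in X}\frac{w-q^{-2}x}{w-x}.$$

Then $R_1=R_{X_0}$ with $X_0=\{1,q^{-2},\dots,q^{2-2n}\}$. The poles of $R_X$ are the points $x\in X$ with $q^2x\notin X$. The recursion (12) replaces such an $x$ by $q^2x$, giving a new set $X'$. The residue of $R_X$ at $x$ yields

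$$\left|\frac{d_{b_x}}{d_b}\right|=\prod_{x'\in X\setminus\{x\}}\frac{|q^2x-x'|}{|x-x'|}=\frac{v(X')}{v(X)}.$$

Every simple line reached in this way, with final set $X$, therefore has

$$d_b^2=v(X)^2/v(X_0)^2. \tag{13}$$

Write the points of $X$ as $q^{2(\lambda_i-i+1)}$, for $1\le i\le n$. A step adds one box to the Young diagram $\lambda$. The allowed diagrams are those with at most $n$ rows and $\lambda_1-\lambda_n\le\kappa$. All diagrams inside the $n\times\kappa$ rectangle can be reached, and they give all $n$-element subsets of $\mu_\ell$.

We must also know when two of these lines are distinct. The function $R_X$ determines $X$: if $R_X=R_{X'}$, the difference of the two indicator functions is invariant under multiplication by $q^2$ and has sum zero, so it vanishes.

If one line $b$ arises from $X$ at step $j$ and from $X'$ at step $j'$, then $R_{X'}(w)=R_X(u^{2(j'-j)}w)$. Comparing poles shows that the scale factor lies in $\mu_\ell$. Hence *$X'$ is a rotation of $X$*, and $X'=X$ if $j'=j$.

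### 3.5 Fixing the rank and the level

We have decomposed $V^{\otimes j}$ into simple lines, one for each standard tableau built through allowed diagrams. At fixed $j$ the set $X$ determines $\lambda$. Indeed, the integers $\lambda_i-i+1$ lie in an interval of length less than $\ell$, and both their residues and their sum are known. Different shapes thus give inequivalent lines, and

$$\dim\mathrm{End}(V^{\otimes j})\le\sum_{\text{allowed }\lambda\vdash j}(f^\lambda)^2. \tag{14}$$

If $n<N$, take $j=n+1$. The single column is absent from (14), so the count is less than $j!$. This contradicts (3), so $\kappa\ge n\ge N$. When $k=N$, this is all we need.

Now let $k>N$, and suppose that $n>N$. Every standard tableau with $N+1$ boxes is then allowed. Two tableaux of the same shape are connected by exchanges of consecutive entries in different rows and columns. The contents of the exchanged boxes differ by at least $2$ and at most $N$, while $\ell\ge2N+2$. The factor $h$ in (9) is therefore nonzero, and each exchange gives an isomorphism of lines.

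It follows that $\dim\mathrm{End}(V^{\otimes(N+1)})=(N+1)!$, again contradicting (3). Hence $n=N$.

Finally, if $\kappa<k$, take $j=\kappa+1$. The single row is absent from (14), so the count is less than $M_N(j)$. In all cases we have shown that

$$n\ge N,\qquad\kappa\ge k. \tag{15}$$

### 3.6 The bound and its saturation

Choose one simple line for each rotation class of $n$-element subsets of $\mu_\ell$. These lines are distinct, and each class has at most $\ell$ members.

The matrix $(x^m)$, with $x\in\mu_\ell$ and $0\le m<n$, has orthogonal columns of squared norm $\ell$. The Cauchy-Binet formula then gives $\sum_Xv(X)^2=\ell^n$. By (13),

$$\Delta\ \ge\ \frac1\ell\sum_X\frac{v(X)^2}{v(X_0)^2}=\frac{\ell^{n-1}}{v(X_0)^2}.$$

The line attached to $X$ thus has $1/p_b\ge\ell^{n-1}/v(X)^2$. Note that $v(X_0)$, which depends on the choice of primitive root $q^2$, has cancelled. This is why nonunitary Galois conjugates do no better than the unitary theory.

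Every term in the formula (4) for $Z_g$ is positive, so

$$Z_g\ \ge\ \frac1\ell\sum_X\left(\frac{\ell^{n-1}}{v(X)^2}\right)^{g-1}=B_g(n,\kappa)\ \ge\ B_g(N,k).$$

The last step uses (15) and monotonicity. This proves (2).

The fundamental line of $SU(N)_k$ satisfies (3), since the level truncation does not affect diagrams with at most $k$ boxes. When $\gcd(N,k)=1$, this theory is the product of an Abelian theory with $N$ lines and the modular category $PSU(N)_k$ of lines of zero $N$-ality [16]. The latter therefore has $Z_g=B_g(N,k)$ exactly.

Fusing the fundamental with a suitable Abelian line moves it into $PSU(N)_k$ without changing (3). The bound is thus attained. For general $N$ and $k$, the theory $SU(N)_k$ exceeds it only by the factor $N^g$.

If (3) is known only for $j\le k$ with $7\le k<N$, it coincides with the hypothesis for rank $k$. In that case we obtain $Z_g\ge B_g(k,k)$.

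## 4 Other gauge groups

The even-spin model of [3] has a symplectic gauge group, for which we take the compact form $USp(N)$. Here we use only (4). The first formula there says that the weights $p_b$ define a quadrature rule. We will see that an accurate rule must contain a very small weight, and the second formula turns this into growth with genus.

### 4.1 The power law

Let $G$ be a compact Lie group of dimension $\gamma>0$, and let $\rho$ be a faithful self-conjugate representation of dimension $\nu$. We prove the following statement.

*Suppose that a self-dual line $Y$ satisfies $\dim\mathrm{Hom}(1,Y^{\otimes j})=\dim(\rho^{\otimes j})^G$ for all $j\le t$. Then*

$$Z_g\ \ge\ (C\,t^{\dim G})^{g-1}, \tag{16}$$

*where $C>0$ depends only on $G$ and $\rho$.*

Define the real quantities

$$s(U)=\frac{\nu-\mathrm{tr}\,\rho(U)}{2\nu}\in[0,1],\qquad s_b=\frac{\nu-\varphi_b(Y)}{2\nu}.$$

By (4), every polynomial $Q$ of degree at most $t$ satisfies

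$$\sum_bp_b\,Q(s_b)=\int_GQ(s(U))\,dU. \tag{17}$$

The function $s$ vanishes only at the identity, where it has a nondegenerate minimum. The Haar measure of $\{s\le\epsilon\}$ is therefore bounded above and below by constant multiples of $\epsilon^{\gamma/2}$, for $0<\epsilon\le1$.

For odd $m$, define a polynomial of degree $(m-1)(\gamma+2)$ by

$$Q_m(\sin^2\vartheta)=\left(\frac{\sin m\vartheta}{m\sin\vartheta}\right)^{2\gamma+4}.$$

It is nonnegative on the whole real line. It is at least $(2/\pi)^{2\gamma+4}$ for all $s\le m^{-2}$, including negative $s$. On $[0,1]$ it is at most $\min\{1,(m^2s)^{-\gamma-2}\}$. Summing over the shells $s\sim4^i/m^2$ gives

$$C_1m^{-\gamma}\le\int Q_m\le C_2m^{-\gamma},\qquad\int s\,Q_m\le C_3m^{-\gamma-2}.$$

Take the largest odd $m$ for which $sQ_m$ has degree at most $t$. By (17), the average of $s_b$ with weights $p_bQ_m(s_b)$ is at most $C_4/m^2$, where we may take $C_4\ge1$. Some line $b$ therefore has $s_b\le C_4/m^2$.

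Let $m'$ be the largest odd integer not exceeding $m/\sqrt{C_4}$. Applying (17) to $Q_{m'}$ and keeping only this line gives

$$p_b\le(\pi/2)^{2\gamma+4}\,C_2\,m'^{-\gamma}.$$

For large $t$, $m'$ is bounded below by a constant times $t$, and (16) follows from (4). Bounded values of $t$ are covered by decreasing $C$, since $p_b\le1$.

For simple, simply connected $G$, level $k$ CS theory satisfies the hypothesis with $t$ proportional to $k$. Its partition function is of order $k^{(g-1)\dim G}$ for $g\ge2$ [17]. The exponent in (16) is therefore optimal, and for $USp(N)$ it equals $(g-1)N(N+1)/2$.

Since $Z_g$ is finite, (16) also shows that no modular sector, unitary or not, imposes the singlet constraint exactly.

### 4.2 The even-spin theory at finite 't Hooft coupling

The constant in (16) depends on $N$. We can obtain an explicit bound by counting states orbital by orbital.

A single Grassmann orbital has Fock space $\Lambda^\bullet\mathbb C^N$, with character $\det(1+U)$. The number of singlets in $j$ orbitals is given by a Selberg integral [18]:

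$$m_j=\int_{USp(N)}\det(1+U)^j\,dU,\qquad \eta_j:=\frac{m_{j+1}}{m_j}=2^N\prod_{i=1}^{N/2}\frac{j+i+\frac12}{j+i+\frac N2+1}.$$

Suppose that a self-dual line $F$ has $\dim\mathrm{Hom}(1,F^{\otimes j})=m_j$ for $j\le t+1$, with $t$ even. Level $k$ CS theory does so with $t=2k$.

Let $y_*$ be the largest of the real numbers $\varphi_b(F)$, and let $p_*$ be the corresponding weight. By (4), $m_{t+1}\le y_*m_t$ and $p_*y_*^t\le m_t$. Therefore

$$\frac1{p_*}\ \ge\ \frac{\eta_t^{\,t}}{m_t}=\prod_{j=1}^t\left(\frac{\eta_j}{\eta_{j-1}}\right)^j.$$

The product defining $\eta_j/\eta_{j-1}$ telescopes, and we find

$$Z_g\ \ge\ \prod_{j=1}^t\left[1+\frac{N(N+1)/2}{(2j+1)(j+N+1)}\right]^{j(g-1)}. \tag{18}$$

At large $N$ with $t=\tau N$, the logarithm of the right side is asymptotic to

$$(g-1)\,N^2\int_0^\tau\sigma\log\left(1+\frac1{4\sigma(\sigma+1)}\right)d\sigma.$$

The $1/G_N^2$ growth is thus unavoidable in the even-spin theory for every $\tau>0$. We do not claim that this coefficient is optimal.

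## 5 Hyperbolic future boundaries

One might hope that the growth is peculiar to product manifolds. For unitary sectors, reflection positivity shows otherwise. We use the Cauchy-Schwarz inequality for the pairing of manifolds with a common boundary [19].

*There are closed hyperbolic manifolds $\mathcal M_r$, independent of $\mathcal C$, with $2r-2\le b_1(\mathcal M_r)\le2r+2$, on which every unitary modular sector has*

$$|Z^{\mathcal C}_{\mathcal M_r}|\ \ge\ \Delta^{\,r-3/2}\ \ge\ \Delta^{(b_1-5)/2}. \tag{19}$$

Let $K_r$ be the connected sum of $r$ copies of $S^1\times S^2$. The connected sum formula gives $|Z_{K_r}|=\Delta^{(r-1)/2}$.

Remove a ball from $K_r$ and choose two properly embedded arcs. Myers' theorem [20] applies to any proper one-manifold meeting each boundary sphere in at least two points. It allows us to homotope the arcs so that their exterior $E_r$ is irreducible, boundary-irreducible, and free of essential annuli and tori. The double $\mathcal M_r$ of $E_r$ is then hyperbolic by Thurston's theorem [21].

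The complement of $E_r$ in $K_r$ is a genus two handlebody $H$. Hence $r\le b_1(E_r)\le r+2$, and the Mayer-Vietoris sequence gives $b_1(\mathcal M_r)=2b_1(E_r)-2$.

The double of $H$ is $K_2$. Applying Cauchy-Schwarz to the states prepared by $H$ and $E_r$, we obtain

$$\Delta^{r-1}=|Z_{K_r}|^2\le|Z_{K_2}|\,|Z_{\mathcal M_r}|=\Delta^{1/2}\,|Z_{\mathcal M_r}|.$$

This proves (19).

In a unitary theory $d_b\ge1$, so $Z_g^{1/(g-1)}\to\Delta$ at large genus. If (3) holds, then (2) implies $\Delta\ge\Delta_{N,k}$. The topological factor on $\mathcal M_r$ therefore grows with $b_1$ at least at the rate $\Delta_{N,k}^{\,b_1/2}$ found for $S^1\times\Sigma_g$.

## 6 Discussion

We have shown that an accurate singlet constraint on the sphere forces a large degeneracy at higher genus. For $U(N)$, CS theory realizes the smallest possible degeneracy up to a factor $N^g$. The divergence found in [1] cannot be cured by a different modular sector, including finite gauge groups, nonunitary Galois conjugates, and products with arbitrary modular spectators.

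Our proofs assume a bosonic, semisimple, three-dimensional topological sector. They do not treat spin theories or non-semisimple theories, and they do not determine the measure on the space of future boundaries.

The restriction to three dimensions is essential. Suppose the boundary comes with a four-dimensional filling $W$. One can then multiply the wave function by $\Delta^{\chi(W)/2}$, an Euler factor familiar from Crane-Yetter theory [22]. For $W=D^2\times\Sigma_g$ this turns $Z_g$ into $\sum_bd_b^{\,2-2g}$, which is bounded in $g$ for a unitary sector. For the four-ball it turns $|Z_{S^3}|$ into $1$.

Such a factor is a bulk Gauss-Bonnet term with a coefficient of order $N^2$. It evades our bounds because it depends on the filling. Whether a completion of Vasiliev gravity supplies this term, together with a rule for summing over $W$, remains open.
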